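# Confinement, resonant spreading and lifetime of Gaussian beams in strongly nonlocal media with inhomogeneous diffraction

Claude

*Autonomous unpublished manuscript*

## Abstract

Strongly nonlocal media guide light as breathing solitons. Variational and numerical studies have found such breathers for every diffraction modulation they examined. In this work, we determine from the full nonlocal nonlinear Schrödinger equation when the beam stays confined. A nonlocal uncertainty relation gives explicit two-sided bounds on the beam width for every input, every positive diffraction profile and every distance. It proves permanent self-trapping for the linear, exponential, step-like and barrier-type cases studied earlier, and its upper bound is sharp up to a constant factor. For periodic diffraction in the strongly nonlocal limit, we prove that one of two outcomes occurs for almost every period. Either every Gaussian beam spreads to a fixed fraction of the response length within a logarithmic distance, or the medium carries a periodic breather over an exponentially long distance. The first outcome occurs for arbitrarily weak sinusoidal modulation.

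## 1. Introduction

A spatial soliton forms when self-focusing compensates diffraction [1]. In a nonlocal medium, the refractive index responds to the intensity averaged over a length $\sigma$. If the beam is much narrower than $\sigma$, the induced waveguide is almost parabolic, which leads to the accessible solitons of Snyder and Mitchell [2]. These beams and their width oscillations have been observed in nematic liquid crystals [3] and analyzed beyond the parabolic model [4,5]. For constant diffraction, energy conservation gives exact bounds that exclude collapse [6].

Less is known when the medium varies along the propagation direction, because the energy is then no longer conserved. Mishra *et al.* [7] studied alternating diffraction maps. Mamatha, Stalin and Nithyanandan [8] treated linear, exponential, step-like, barrier-type and sinusoidal profiles, and found diffraction-managed breather solitons in all five cases. Li *et al.* [9] recently designed fast compression protocols. These works rely on a variational ansatz and on simulations over finite distances. An ansatz cannot radiate, so its bounded orbits do not establish that the true beam stays confined.

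Rigorous wave-packet approximations are available for the equivalent semiclassical Hartree equation with constant diffraction [10,11]. They reach distances at most logarithmic in the nonlocality. Resonances between a periodic modulation and width oscillations are known in local media, from variational and moment equations supported by simulations [12,13].

The present work treats the model of Ref. [8] without an ansatz. Let $w_0$ be the soliton width and $\varepsilon=w_0^2/\sigma^2$. We prove three results.

1. The beam width obeys explicit upper and lower bounds at all distances and at any degree of nonlocality (Theorem 1).
2. Inside a parametric resonance tongue, a Gaussian beam broadens by a factor of order $\sigma/w_0$ within $O(\ln(1/\varepsilon))$ diffraction lengths (Theorem 2). The conclusion of Ref. [8] therefore does not extend to its whole sinusoidal family.
3. For almost every period outside the tongues, a periodic breather persists for $\exp(c_1\varepsilon^{-\alpha})$ diffraction lengths, for any $\alpha<1/3$ (Theorem 3).

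Section 2 presents the model and two basic estimates. Section 3 derives the width bounds and applies them to the nonperiodic profiles. Section 4 treats periodic diffraction, and Section 5 concludes. The Appendix proves Theorem 3.

## 2. Model and analytical approach

The envelope $\psi(x,z)$ satisfies

$$
i\psi_z+\frac{\mu(z)}2\psi_{xx}+\rho\,(R*|\psi|^2)\psi=0,\qquad R(x)=\frac{e^{-x^2/\sigma^2}}{\sqrt\pi\,\sigma},\quad \rho>0. \tag{1}
$$

We take $\mu$ piecewise $C^1$, with jumps allowed. The profiles of Ref. [8] are the following.

- Linear: $\mu=\mu_0[1+(1-\beta)z/(\beta L)]$ on $0\le z\le L$, with $\beta>1$.
- Exponential: $\mu=\mu_0\beta^{-z/L}$.
- Step-like, barrier-type and periodic: $\mu=\mu_0+\mu_1F(\mu_2z+\mu_3)$, with $F=\tanh$, $\operatorname{sech}$ and $\sin$, respectively.

We write $\|\cdot\|$ for the $L^2$ norm. Since $R$ is smooth with bounded derivatives, the usual contraction argument [14] gives global solutions that depend continuously on the input. The power $P=\|\psi\|^2$ is conserved. Evenness, $H^1$ regularity and the Schwartz class are preserved.

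We measure the spread of the beam and its angular content by

$$
S=1-\frac{\iint R(x_1-x_2)|\psi(x_1)|^2|\psi(x_2)|^2dx_1dx_2}{R(0)P^2},\qquad K=\frac{\sigma^2\|\psi_x\|^2}{P}. \tag{2}
$$

Always $0<S<1$. The effective width

$$
\omega_{\rm eff}=\sigma\sqrt{[(1-S)^{-2}-1]/2}
$$

equals $\omega$ when $|\psi|^2\propto e^{-x^2/\omega^2}$.

A bound $S\le S_*<1$ expresses self-trapping. By Eq. (2), it implies $\max|\psi|^2\ge R(0)P(1-S_*)$. It also implies that, for some center $x_0$, the fraction of power in $|x-x_0|>d$ is at most $S_*/(1-e^{-d^2/\sigma^2})$.

**Lemma 1 (nonlocal uncertainty relation).** *Put $Q=2K+2-S$. Then $SQ\ge1$ for every nonzero $\psi\in H^1$.*

*Proof.* We use a Cramér–Rao type argument in the relative coordinate. Set

$$
\Psi=\frac{|\psi(x_1)||\psi(x_2)|}{P},\qquad \partial=\frac{\partial_{x_1}-\partial_{x_2}}2,\qquad \vartheta=\tanh\frac{x_1-x_2}\sigma,\qquad S_1=\iint\vartheta^2\Psi^2 .
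$$

Because $\int|\psi||\psi|_x\,dx=0$, we have $\iint(\partial\Psi)^2\le K/(2\sigma^2)$. Integration by parts gives

$$
1-S_1=\sigma\iint(\partial\vartheta)\Psi^2=-2\sigma\iint\vartheta\Psi\,\partial\Psi\le\sqrt{2KS_1}.
$$

Since $R(x)/R(0)\le\operatorname{sech}^2(x/\sigma)$, we have $S_1\le S$. Hence $(1-S)^2\le2KS$, which is the claim. ∎

For the strongly nonlocal regime, choose a reference value $\mu_0>0$ and set

$$
\varepsilon=\Big(\frac{\sqrt\pi\,\mu_0}{2\sigma\rho P}\Big)^{1/2},\qquad w_0=\sigma\sqrt\varepsilon,\qquad \Omega=\frac{\mu_0}{w_0^2},\qquad t=\Omega z,\qquad m(t)=\frac{\mu}{\mu_0}.
$$

Put $\psi=(P/w_0)^{1/2}e^{it/2\varepsilon}u(x/w_0,t)$, and write $x$ again for the scaled coordinate. Then $\|u\|=1$ and

$$
iu_t=-\frac m2u_{xx}+Wu,\qquad W=V*|u|^2,\qquad V=\frac{U}{2\varepsilon},\qquad U=1-e^{-\varepsilon x^2}. \tag{3}
$$

The strongly nonlocal limit is $\varepsilon\to0$ with $m$ fixed. We assume $\varepsilon\le1$, and $C$ denotes constants independent of $\varepsilon$ and of the distance.

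For even $u$, define the departure from a parabolic waveguide and the spread about the axis:

$$
f(x,t)=W(x,t)-W(0,t)-\frac{x^2}2,\qquad s(t)=\int U|u|^2dx .
$$

**Lemma 2.** *For even $u$,*

$$
\frac s2\le S\le4s,\qquad |f_x|\le6(s+U)|x|,\qquad \|W_xu\|^2\le\frac{2s}\varepsilon . \tag{4}
$$

*Proof.* The function $U$ is a positive average of the functions $1-\cos kx$. Hence $U(x-y)\le2U(x)+2U(y)$, which gives $S\le4s$. Evenness and $U(x-y)+U(x+y)\ge U(x)$ give $S\ge s/2$.

Next, $V''=(1-2\varepsilon x^2)e^{-\varepsilon x^2}$ satisfies $|V''|\le1$ and $|V''-1|\le3U$. Thus $|f_{xx}|\le6(s+U)$, and we integrate from $f_x(0)=0$. Finally, $W_x^2\le\min(x^2,1/\varepsilon)\le2U/\varepsilon$. ∎

The parabolic model $f=0$ is governed by the ray equations

$$
\dot\xi=m\eta,\qquad\dot\eta=-\xi . \tag{5}
$$

A complex solution with $\operatorname{Im}(\bar\xi\eta)=1$ defines a width $b=|\xi|$ and a phase-front curvature $c=\frac12\operatorname{Re}(\eta/\xi)$. They satisfy

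$$
\dot b=2mbc,\qquad \dot c=m\Big(\frac1{2b^4}-2c^2\Big)-\frac12 .
$$

We use the standard lens transformation [15],

$$
(\mathcal Lv)(x)=b^{-1/2}e^{icx^2}v(x/b).
$$

Up to a $t$-dependent phase, the substitution $u=\mathcal Lv$ turns Eq. (3) into

$$
iv_t=\nu Nv+f(by,t)\,v,\qquad \nu=\frac m{b^2},\qquad N=\frac{-\partial_y^2+y^2-1}2 . \tag{6}
$$

The Hermite functions satisfy $Ne_n=ne_n$, and $\mathcal Le_0$ is the Gaussian beam of the parabolic model. A *Gaussian input* means $u(0)=\mathcal L(0)e_0$, with $b(0)$ and $c(0)$ independent of $\varepsilon$.

## 3. Beam propagation dynamics

In this section $\mu>0$. Define

$$
a(z)=\frac{\mu(z)}{2\sigma^2\rho R(0)P},\qquad h=\sqrt{\frac a{1+a}},\qquad 2\cosh r=hQ+\frac Sh . \tag{7}
$$

Lemma 1 shows that $r\ge0$ is well defined. Let $h_0$ and $r_0$ be the input values. Let $\Lambda_+(z)$ and $\Lambda_-(z)$ be the total increase and the total decrease of $\ln\mu$ on $[0,z]$.

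**Theorem 1.** *For every nonzero $H^1$ input and every $z\ge0$, the change $|r(z)-r_0|$ is at most the total variation of $\ln h$ on $[0,z]$. Moreover,*

$$
h_0\,e^{-r_0-\Lambda_-(z)}\le S(z)\le h_0\,e^{r_0+\Lambda_+(z)} . \tag{8}
$$

*In particular, the beam is self-trapped at all distances if $h_0e^{r_0+\Lambda_+(\infty)}<1$.*

*Proof.* The energy of Eq. (1) is

$$
\tfrac12\rho R(0)P^2\,(2aK+S-1).
$$

It changes only through the explicit dependence of $a$ on $z$. Hence $2aK'+S'=0$, which is equivalent to $h^2Q'+S'=0$. For $E=hQ+S/h$, this identity and Lemma 1 give

$$
E'=\frac{h'}h\Big(hQ-\frac Sh\Big),\qquad\Big(hQ-\frac Sh\Big)^2=E^2-4QS\le E^2-4 .
$$

For any $\delta>0$, the derivative of $\operatorname{arcosh}(\delta+E/2)$ therefore has modulus at most $|h'/h|$. At a jump of $\mu$, the same computation applies with $Q,S$ fixed and $h$ interpolated monotonically. Integrating and letting $\delta\to0$ proves the first claim.

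Lemma 1 also gives $S/h+h/S\le E$, so $he^{-r}\le S\le he^r$. Let $V_+$ and $V_-$ be the total increase and decrease of $\ln h$. Then

$$
h=h_0e^{V_+-V_-},\qquad r\le r_0+V_++V_- .
$$

Since $0<d\ln h/d\ln\mu<1/2$, we have $2V_\pm\le\Lambda_\pm$. Equation (8) follows. ∎

Total-variation bounds of this type are known for the linear parametric oscillator [16]. Lemma 1 carries them over to the nonlinear equation with no error term, and with all radiation included.

### 3.1. Beam propagation with linear and exponential profiles

For any decreasing profile, $\Lambda_+=0$, and Eq. (8) becomes

$$
h_0e^{-r_0}\frac{\mu(z)}{\mu(0)}\le S(z)\le h_0e^{r_0}.
$$

The rate of decrease plays no role.

Consider the input of Ref. [8], an unchirped Gaussian with $\omega=1$ and $\sigma=10$ at the variational critical power

$$
P_c=\frac{\sqrt\pi\,\mu_0(\sigma^2+2\omega^2)^{3/2}}{2\rho\omega^4}.
$$

Here $S(0)=1-1.02^{-1/2}$, $K(0)=50$ and $a(0)=10^{-4}\times1.02^{-3/2}$. These values give $h_0\approx0.009852$ and $r_0<0.07$. Thus $S<0.0106$ and $\omega_{\rm eff}<1.04$ at all distances. More than 98% of the power stays within a distance $\sigma$ of the beam center.

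### 3.2. Beam propagation with step-like and barrier-type profiles

Let $0<\mu_1<\mu_0$. For the step,

$$
\Lambda_-=0,\qquad e^{\Lambda_+}\le\frac{\mu_0+\mu_1}{\mu_0-\mu_1}.
$$

For the barrier, $e^{\Lambda_\pm}\le1+\mu_1/\mu_0$. Neither bound depends on the steepness $\mu_2$. Table 1 evaluates Eq. (8) at the parameters of Ref. [8].

| Profile | Parameters | Bound on $e^{\Lambda_+}$ | Bound on $e^{\Lambda_-}$ | Range of $\omega_{\rm eff}$ |
|---|---|---|---|---|
| Constant | $\mu=\mu_0$ | 1 | 1 | 0.96–1.04 |
| Linear, exponential | $\beta=6$, $z\le L$ | 1 | 6 | 0.39–1.04 |
| Step-like | $\mu_0=1.25$, $\mu_1=0.65$ | 19/6 | 1 | 0.68–1.82 |
| Barrier-type | $\mu_0=1.25$, $\mu_1=0.65$ | 1.52 | 1.52 | 0.78–1.29 |

*Table 1. Width bounds for $\omega=1$, $\sigma=10$ and $P=P_c$, rounded outward. In the last two rows the beam is launched far before the inhomogeneity. For the step, this gives $h_0\approx0.006826$ and $e^{r_0}\approx1.450$.*

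Theorem 1 also shows that the confined beam follows the breathing Gaussian for all $t\ll1/\varepsilon$.

**Corollary.** *If $\Lambda_+(\infty)<\infty$, every Gaussian input satisfies*

$$
\min_\theta\|u(t)-e^{i\theta}\mathcal L(t)e_0\|\le C\varepsilon t\qquad(t\ge0).
$$

*Proof.* For such an input, $h_0\le C\varepsilon$ and $r_0\le C$. Equations (4) and (8) give $s\le C\varepsilon$ for all $t$. The identity $\frac d{dt}(m|\eta|^2+|\xi|^2)=\dot m|\eta|^2$ gives $b^2\le Ce^{\Lambda_+}$. The generator in Eq. (6) is symmetric and $Ne_0=0$, so

$$
\frac d{dt}\|v-e_0\|\le\|f(by,t)e_0\|\le C(sb^2+\varepsilon b^4)\le C\varepsilon .\qquad∎
$$

### 3.3. Dependence on the strength of the nonlocality

Theorem 1 does not require $\sigma$ to be large. By Eq. (7), the condition $h_0e^{r_0}<1$ is equivalent to $2aK+S<1$ at the input, that is, to negative energy. A Gaussian at $P=P_c$ has

$$
\frac{2aK}{1-S}=\frac{\omega^2}{\sigma^2+2\omega^2}<\frac12 .
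$$

It therefore remains self-trapped under constant or decreasing diffraction in the weakly and generally nonlocal regimes as well.

The proof uses the shape of the response only through $0\le R(x)\le R(0)\operatorname{sech}^2(x/\sigma)$. It thus also covers the exponential response $R=e^{-2|x|/\sigma}/\sigma$.

## 4. Parametric instability and periodic breathers

For a nonconstant periodic profile, $\Lambda_+(\infty)$ is infinite, and the outcome depends on the period. Let $m$ have period $T$, and let $\mathcal M$ be the one-period matrix of Eq. (5). Theorems 2 and 3 do not require $m>0$, so they include sign-alternating maps such as those of Ref. [7].

### 4.1. Spreading inside a resonance tongue

**Theorem 2.** *Suppose $|\operatorname{tr}\mathcal M|>2$, so that the multipliers have moduli $e^{\pm\gamma T}$ with $\gamma>0$. Fix a Gaussian input and put $\lambda(t)=\sqrt\varepsilon\,e^{\gamma t}$. There are $C,\lambda_0>0$ and $t_0\in[0,T)$, independent of $\varepsilon$, such that whenever $t\ge0$ and $\lambda(t)\le\lambda_0$,*

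$$
S(t)\le C\lambda(t)^2,\qquad\text{and}\qquad S(t)\ge\lambda(t)^2/C\quad\text{if }t=t_0+nT,\ n=0,1,\dots \tag{9}
$$

*Hence, as $\varepsilon\to0$, $\omega_{\rm eff}$ reaches a fixed fraction of $\sigma$ at $t=(2\gamma)^{-1}\ln(1/\varepsilon)+O(1)$.*

*Proof.* Write $p=-i\partial_x$. Let $\mathcal D=\partial_t+i[\frac m2p^2+W,\,\cdot\,]$ be the Heisenberg derivative, and let $\langle\cdot\rangle$ denote expectation in $u$. By Eq. (4) and $U\le\sqrt\varepsilon|x|$,

$$
|f_x|\le6F(x),\qquad F(x)=s|x|+\sqrt\varepsilon\,x^2 . \tag{10}
$$

*Upper bound.* Take real Floquet solutions $(\xi_\pm,\eta_\pm)$ with exponents $\pm\gamma$ and unit Wronskian. Define

$$
\ell_+=e^{\gamma t}(\eta_-x-\xi_-p),\qquad \ell_-=e^{-\gamma t}(\xi_+p-\eta_+x).
$$

These operators form a canonical pair with bounded coefficients. If $\alpha_\pm$ is the coefficient of $p$ in $\ell_\pm$, then $\mathcal D\ell_\pm=\pm\gamma\ell_\pm-\alpha_\pm f_x$.

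Fix a final distance $t_1$. For $0\le t\le t_1$, set

$$
\varrho(t)=\varepsilon^{-1/2}e^{-\gamma(t_1-t)},\qquad q=\frac{\ell_+^2+\ell_-^2}{\varrho^2},\qquad J=\Big\langle\frac q{1+q}\Big\rangle .
$$

The quantity $J$ measures the power outside a phase-space disc of radius $\varrho$. With $\phi=(1+q)^{-1}u$, we have $\dot J=\langle\phi,(\mathcal Dq)\phi\rangle$, where

$$
\varrho^2\,\mathcal Dq=-4\gamma\ell_-^2-\sum_\pm\alpha_\pm(\ell_\pm f_x+f_x\ell_\pm).
$$

The spectral theorem gives $\langle\phi,q\phi\rangle\le J$ and $\|q\phi\|^2\le J$. Since $x$ is a combination of $\ell_\pm$ with bounded coefficients, the standard oscillator estimates give

$$
\|\ell_\pm\phi\|+\|x\phi\|\le C\varrho\sqrt J,\qquad\|x^2\phi\|\le C\varrho^2\sqrt J .
$$

Dropping the negative term in $\mathcal Dq$ and using Eq. (10), we obtain

$$
\dot J\le C(s+\sqrt\varepsilon\,\varrho)J .
$$

Here $\int_0^{t_1}\sqrt\varepsilon\,\varrho\,dt\le1/\gamma$ and $J(0)\le C\lambda(t_1)^2$.

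At $t=t_1$ we have $\varepsilon x^2\le Cq$. The function $y/(1+y)$ is operator monotone, and $U\le2\varepsilon x^2/(1+\varepsilon x^2)$. Hence $s(t_1)\le CJ(t_1)$, and so

$$
s(t_1)\le C\lambda(t_1)^2\exp\Big(C\int_0^{t_1}s\,dt\Big).
$$

As long as $\int s\,dt\le1$, this gives $s\le C'\lambda^2$ and thus $\int s\,dt\le C'\lambda^2/(2\gamma)$. For small $\lambda_0\le1$, continuity then gives $s\le C\lambda^2$ on the whole range $\lambda\le\lambda_0$. The upper bound follows from $S\le4s$.

We also have $\frac d{dt}\|pu\|\le\|W_xu\|\le Ce^{\gamma t}$ by Eq. (4), and $\frac d{dt}\|xu\|\le|m|\,\|pu\|$. Therefore

$$
\|xu\|\le Ce^{\gamma t},\qquad\langle F\rangle\le C\lambda(t)e^{\gamma t}. \tag{11}
$$

*Lower bound.* Choose $t_0$ with $\xi_+(t_0)\ne0$. Since $\xi_+$ is a real combination of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$, we have $b(t_1)\ge e^{\gamma t_1}/C$ for $t_1=t_0+nT$. Put $k=1/b(t_1)$.

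Let $\ell(t)$ be the linear form in $x,p$ that is constant along the rays (5) and equals $kx$ at $t_1$. Its coefficient $\alpha$ of $p$ satisfies

$$
|\alpha|\le Ck\,e^{\gamma(t_1-t)}\le Ce^{-\gamma t}.
$$

We have $\mathcal De^{i\ell}=i[f,e^{i\ell}]$, and $e^{i\ell}$ is a translation by $\alpha$ followed by multiplication by a phase. Equations (10) and (11) give

$$
\Big|\frac d{dt}\langle e^{i\ell}\rangle\Big|\le\int|f(x+\alpha)-f(x)|\,|u(x)|\,|u(x+\alpha)|\,dx\le C|\alpha|\big(\langle F\rangle+F(\alpha)\big)\le C\lambda(t).
$$

In the parabolic model, the same expectation is constant and equals $e^{-k^2b(t_1)^2/4}=e^{-1/4}$. After decreasing $\lambda_0$, we conclude that at $t_1$

$$
\langle1-\cos kx\rangle\ge1-e^{-1/4}-C\lambda(t_1)\ge\tfrac15 .
$$

Finally, $1-\cos kx\le4\max(1,k^2/\varepsilon)\,U$. Thus $s(t_1)\ge\lambda(t_1)^2/C$, and $S\ge s/2$ proves Eq. (9). The last assertion follows by taking the largest admissible $n$. ∎

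**Sinusoidal diffraction.** Equation (5) gives $\ddot\eta+m\eta=0$, which is Mathieu's equation for this profile. The frequency $\mu_2=2\Omega$ lies in its first instability tongue for every $0<|\mu_1|<\mu_0$ [17]. An arbitrarily weak modulation therefore drives the beam out of the accessible-soliton regime once the nonlocality is strong enough. For the parameters of Ref. [8], $2\Omega\approx2.54$. The value $\mu_2=5$ simulated there lies outside the tongues.

**Sharpness of Theorem 1.** Fix any $m_1>1$. Let $m$ alternate between $1$ and $m_1$ on intervals of lengths $\pi/2$ and $\pi/(2\sqrt{m_1})$. Direct integration gives

$$
\mathcal M=-\operatorname{diag}\big(m_1^{1/2},\,m_1^{-1/2}\big),
$$

so $\Lambda_+=2\gamma t+O(1)$. By Eq. (9), $S\ge\varepsilon e^{\Lambda_+}/C$ once in every period, until $S$ is of order one. Equation (8) gives $S\le C\varepsilon e^{\Lambda_+}$ for every positive profile. Hence the least total increase of $\ln\mu$ that can broaden a Gaussian input to a fixed small fraction of $\sigma$ is $\ln(1/\varepsilon)+O(1)$.

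### 4.2. Long-lived breathers outside the tongues

If $|\operatorname{tr}\mathcal M|<2$, we choose $(\xi,\eta)$ to be a Floquet solution. Then $b$, $c$ and $\mathcal L$ are $T$-periodic. Since $\frac d{dt}\arg\xi=\nu$, we have $\operatorname{tr}\mathcal M=2\cos\Theta$ with $\Theta=\int_0^T\nu\,dt$.

**Theorem 3.** *Suppose that $|\operatorname{tr}\mathcal M|<2$ and that, for some $\kappa>0$ and $\tau\in[1,2]$,*

$$
|\sin j\Theta|\ge\kappa j^{-\tau}\qquad(j=1,2,\dots). \tag{12}
$$

*There are $c_1,C_1>0$ such that the following holds for all small $\varepsilon$. There is an even, $T$-periodic profile $u_\varepsilon(t)$ of unit norm with $\|u_\varepsilon-\mathcal Le_0\|\le C_1\varepsilon$. Let $u(0)$ be any even input of unit norm with $\delta=\|u(0)-u_\varepsilon(0)\|\le C_1\varepsilon$, and put*

$$
\delta_*=\delta+\exp\big(-c_1\varepsilon^{-1/(\tau+2)}\big).
$$

*Then the solution of Eq. (3) satisfies*

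$$
\min_\theta\|u(t)-e^{i\theta}u_\varepsilon(t)\|\le12\,\delta_*\qquad\text{for }0\le t\le c_1/\delta_* . \tag{13}
$$

The proof is in the Appendix. The modulation need not be weak, fast or continuous.

For $\delta=0$, the beam repeats itself up to a phase, with exponentially small error, over an exponentially long distance. The matched Gaussian input $\mathcal L(0)e_0$ is also covered. It stays within $O(\varepsilon)$ of the periodic Gaussian up to distances of order $1/\varepsilon$.

Theorems 2 and 3 together cover almost every period. To see this, fix a positive profile shape and stretch its period $T$. Then $\operatorname{tr}\mathcal M=2-\bar mT^2+O(T^4)$, where $\bar m$ is the mean of $m$, so the trace is a nonconstant entire function of $T$. For each $\tau>1$, condition (12) fails only on a null set of angles. The periods at which it fails, or at which $|\operatorname{tr}\mathcal M|=2$, therefore form a null set.

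## 5. Conclusion

We have analyzed diffraction-managed beams directly from the nonlocal nonlinear Schrödinger equation. The total increase of $\ln\mu$ controls the broadening at all distances, with the optimal exponent. This proves the self-trapping reported in Ref. [8] for the linear, exponential, step-like and barrier-type profiles, at the critical-power parameters used there. Periodic diffraction has two distinct outcomes. It spreads every Gaussian beam at resonance, and it supports an exponentially long-lived breather at almost every other period.

Theorem 1 is explicit and needs no symmetry or small parameter. Theorems 2 and 3 concern even beams and sufficiently small $\varepsilon$. We have not computed their constants, so we do not claim that they apply quantitatively at $\sigma/w_0=10$. The evolution after the resonant beam reaches the scale $\sigma$ remains open, as does the existence of exactly periodic breathers.

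## Appendix. Proof of Theorem 3

We construct a periodic approximate solution and then a norm of the perturbation that is almost conserved. The first step is related to quasimodes on elliptic orbits [18] and to truncations with analytic weights in Nekhoroshev estimates [19]. The second uses a pair-excitation (Bogoliubov) transformation, as in Bose gas dynamics [20]. All required estimates are derived below.

### A.1. Weighted estimates

For even $v$ of unit norm, $f(by,t)=k_1+k_2[|v|^2]$. Here $k_2[n](y)=\int k_2(y,y')n(y')\,dy'$ and

$$
k_1=V(by)-\tfrac12b^2y^2,\qquad k_2=\tfrac12V(by-by')+\tfrac12V(by+by')-V(by)-V(by').
$$

The kernel $k_2$ is symmetric and vanishes to second order at $y=0$. From $|V''|\le1$ and $0\le V\le1/(2\varepsilon)$ we get

$$
|k_2|\le\min(b^2y^2,\ b^2y'^2,\ 1/\varepsilon). \tag{A1}
$$

In the Hermite basis, define norms of functions and kernels by

$$
\|g\|_*=\sum_ne^n|g_n|,\qquad\|G\|_*=\sum_{n,n'}e^{n+n'}|G_{nn'}| .
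$$

They dominate the $L^2$ norm and the operator norm. They also satisfy $\|Gg\|_*\le\|G\|_*\|g\|_*$ and $\|GG'\|_*\le\|G\|_*\|G'\|_*$.

Let $M$ be the largest even integer not exceeding $c_0\varepsilon^{-1/(\tau+2)}$. The small constant $c_0\le1$ is fixed below, and the constants $C$ in the two contraction arguments do not depend on it. Let $P_M$ project onto $E_M=\operatorname{span}(e_0,e_2,\dots,e_M)$.

The recurrence $\sqrt2\,ye_n=\sqrt{n+1}\,e_{n+1}+\sqrt n\,e_{n-1}$ gives

$$
\|y^{2j}g\|_*\le[5(M+2j)]^j\|g\|_*\qquad(g\in E_M).
$$

The Taylor series of $k_1$ and $k_2$ contain only even powers of each variable and start at total degree four. In degree $2l$, the absolute values of the coefficients sum to at most $\varepsilon^{l-1}(4b^2)^l/l!$. Also $(M+2l)^l/l!\le(3eM)^l$. For small $\varepsilon$,

$$
\varepsilon^{-1}\sum_{l\ge2}(C\varepsilon M)^l\le C'\varepsilon M^2 .
$$

Consequently, for $g,g'\in E_M$,

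$$
\|k_1g\|_*\le C\varepsilon M^2\|g\|_*,\qquad\|g(y)k_2(y,y')g'(y')\|_*\le C\varepsilon M^2\|g\|_*\|g'\|_* . \tag{A2}
$$

For $g=g'=e_0$, the factor $M^2$ may be omitted.

For even $n\ge2$ and periodic $F$, the equation $i\dot X=n\nu X+F$ has the periodic solution

$$
X(t)=\frac{-i}{1-e^{-in\Theta}}\int_{t-T}^te^{-in\int_{t'}^t\nu}F(t')\,dt' .
$$

By Eq. (12),

$$
|X|\le Cn^\tau\int_0^T|F|\,dt. \tag{A3}
$$

### A.2. The periodic profile

Let $g=e_0+\chi$, with $\chi\in E_M$ orthogonal to $e_0$. Define

$$
\Phi=k_1+k_2\big[|g|^2/\|g\|^2\big],\qquad\zeta=\langle e_0,\Phi g\rangle,\qquad\mathcal F(\chi)=P_M\Phi g-\zeta g .
$$

Then $\mathcal F(\chi)\perp e_0$. By Eq. (A2), $\|\mathcal F(0)\|_*\le C\varepsilon$, and $\mathcal F$ has Lipschitz constant $C\varepsilon M^2$ on $\|\chi\|_*\le1$.

Equation (A3) turns the periodic problem

$$
i\dot\chi=\nu N\chi+\mathcal F(\chi)
$$

into a fixed-point problem in the norm $\sup_t\|\cdot\|_*$. Its Lipschitz constant is $C\varepsilon M^{\tau+2}$, which is at most $1/2$ for small $c_0$. There is thus a periodic solution with $\|\chi\|_*\le C\varepsilon M^\tau$.

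It follows that $\|\mathcal F(\chi)\|_*\le C\varepsilon$. A second use of Eq. (A3) gives $|\chi_n|\le C\varepsilon n^\tau e^{-n}$, and so $\|\chi\|\le C\varepsilon$.

Put $\varphi=g/\|g\|$ and $H=\nu N+\Phi-\operatorname{Re}\zeta$. Since $\frac d{dt}\ln\|g\|=-\operatorname{Im}\zeta$, we obtain

$$
i\dot\varphi=H\varphi+\mathsf r,\qquad\mathsf r=-(1-P_M)\Phi\varphi,\qquad\|\mathsf r\|\le Ce^{-M}. \tag{A4}
$$

We set $u_\varepsilon=\mathcal L\varphi$. This profile is even and periodic, and $\|u_\varepsilon-\mathcal Le_0\|\le C_1\varepsilon$.

### A.3. The perturbation equation

It suffices to treat Schwartz inputs, because the general case follows by continuity in $L^2$. Write

$$
v=e^{i\theta}\tilde v,\qquad \tilde v=\alpha\varphi+w,\qquad w\perp\varphi,\qquad d=\|w\|,\qquad \alpha=\sqrt{1-d^2},
$$

on an interval where $d\le1/2$. Then

$$
i\tilde v_t=(H+\Delta+\eta)\tilde v,\qquad \Delta=k_2[|v|^2-|\varphi|^2],
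$$

where $\eta=\dot\theta+\operatorname{Re}\zeta$ is real. Differentiating $\alpha=\langle\varphi,\tilde v\rangle$ gives

$$
i\dot\alpha=\langle\varphi,(\Delta+\eta)\tilde v\rangle-\langle\mathsf r,\tilde v\rangle . \tag{A5}
$$

With $\Pi=1-|\varphi\rangle\langle\varphi|$, Eqs. (A4) and (A5) yield

$$
i\dot w=Hw+\Pi(\Delta+\eta)w+\alpha\Pi\Delta\varphi+O(e^{-M}).
$$

Split $\Delta=\Delta_1+\Delta_2$, where $\Delta_1=k_2[\bar\varphi w+\varphi\bar w]$. The density that generates $\Delta_2$ has $L^1$ norm at most $Cd^2$. Equation (A1) and $\|y^2\varphi\|\le C$ give

$$
|\Delta_1|\le Cd,\qquad|\Delta_2|\le Cd^2\min(y^2,1/\varepsilon).
$$

The real part of Eq. (A5) then gives $|\eta|\le C(d+e^{-M})$. Therefore

$$
i\dot w=Aw+B\bar w+\mathsf e,\qquad\|\mathsf e\|\le C\big(d^2+d^3/\varepsilon+e^{-M}\big), \tag{A6}
$$

with

$$
A=H+\Pi A_0\Pi+2\nu|\varphi\rangle\langle\varphi|,\qquad B=\Pi B_0\bar\Pi .
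$$

The kernels of $A_0$ and $B_0$ are $\varphi(y)k_2\bar\varphi(y')$ and $\varphi(y)k_2\varphi(y')$. Thus $A$ is Hermitian and $B$ is symmetric. The last term of $A$ vanishes on $w$. We add it to remove a zero divisor in the next step.

### A.4. An almost conserved norm

Write $A=\nu D+A_1$, where $D=N+2|e_0\rangle\langle e_0|$. The eigenvalues of $D$ on $E_M$ are even integers between $2$ and $M$. By Eq. (A2) and $\|\varphi-e_0\|_*\le C\varepsilon M^\tau\le C\varepsilon M^2$,

$$
\|B\|_*\le C\varepsilon M^2,\qquad\|A_1g\|_*\le C\varepsilon M^2\|g\|_*\quad(g\in E_M).
$$

We seek a periodic symmetric matrix $G$ on $E_M$ satisfying

$$
i\dot G=\nu(DG+GD)+P_M\big(A_1G+G\bar A_1+B+G\bar BG\big)P_M .
$$

Equation (A3) applies to each entry, with $4\le n\le2M$. The resulting map preserves symmetry. On the ball $\|G\|_*\le1/2$, both its size and its Lipschitz constant are at most $C\varepsilon M^{\tau+2}$. We fix $c_0$ small enough that this map too is a contraction of its ball.

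The entries removed by $P_M$ carry a weight of at least $e^M$. Hence, in operator norm,

$$
i\dot G=AG+G\bar A+B+G\bar BG+O(e^{-M}). \tag{A7}
$$

Put

$$
Z=w-G\bar w,\qquad Y=1-G\bar G,\qquad \Gamma=A+G\bar B .
$$

Substitution of Eqs. (A6) and (A7) gives

$$
i\dot Z=\Gamma Z+O\big(\|\mathsf e\|+e^{-M}\big),\qquad i\dot Y=\Gamma Y-Y\Gamma^*+O(e^{-M}).
$$

Since $\bar G=G^*$ and $G$ has operator norm at most $1/2$, the quantity $\mathcal E=\langle Z,Y^{-1}Z\rangle^{1/2}$ satisfies $d/2\le\mathcal E\le2d$. All terms containing $\Gamma$ cancel in its derivative, which leaves

$$
\Big|\frac d{dt}\mathcal E^2\Big|\le C\mathcal E\big(d^2+d^3/\varepsilon+e^{-M}\big). \tag{A8}
$$

Choose $c_1$ small enough that $e^{-M}\le\delta_*^2$. For small $\varepsilon$, we have $\delta_*\le2C_1\varepsilon$. Initially $d\le\delta$. As long as $d\le8\delta_*$, Eq. (A8) gives

$$
\mathcal E(t)\le2\delta_*+C\delta_*^2t .
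$$

After decreasing $c_1$, this is at most $3\delta_*$ for $t\le c_1/\delta_*$. Thus $d\le6\delta_*$, and by continuity the bound holds on the whole interval.

Finally, $\|\tilde v-\varphi\|\le2d$ and $\mathcal L$ is unitary. This proves Eq. (13). ∎
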